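\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{fullpage}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\begin{document}

\title{Tight exponents for clustering time series\\ under the Fr\'echet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of clustering $n$ univariate time series of complexity $m$ around $k$ centers of complexity $\ell$ under the continuous Fr\'echet distance. Driemel, Krivo\v{s}ija and Sohler gave $(1+\eps)$-approximation algorithms for the center and the median objective with running time $O(nm\log m)$ for constant $k$, $\ell$ and $\eps$. For the center objective they examine up to $O(k\ell/\eps)^{k\ell}$ solutions. We give a deterministic algorithm for this objective with running time
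\[ O\Big( (k(k+\ell))^{1/4}/\eps \Big)^{k\ell}\cdot nm . \]
Under the Strong Exponential Time Hypothesis, neither the exponent $1/4$ nor the exponent of $1/\eps$ can be lowered, even for $k=1$. We also give a deterministic $(1+\eps)$-approximation with running time $(k\ell/\eps)^{O(k\ell)}\cdot nm$ for the median objective and, given a subgradient oracle, for every monotone norm of the distances.

Keywords: time series, clustering, Fr\'echet distance, approximation algorithms, fine-grained complexity.
\end{abstract}

\section{Introduction}

A time series records the values of a signal in the order in which they were measured. Two recordings of the same process are rarely synchronized, so it is natural to compare them by the Fr\'echet distance, which may stretch the time axis. To summarize a large collection of recordings, one looks for a few short curves such that every recording is close to one of them. Driemel, Krivo\v{s}ija and Sohler~\cite{DKS} formalized this as $(k,\ell)$-clustering. Given $n$ time series with at most $m$ vertices each, the task is to find $k$ curves with at most $\ell$ vertices each that minimize the largest distance to the nearest center ($(k,\ell)$-center) or the sum of these distances ($(k,\ell)$-median).

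Their main result is a $(1+\eps)$-approximation for both objectives in time $O(nm\log m)$ when $k$, $\ell$ and $\eps$ are constants. The algorithm for the median is randomized. The algorithm for the center tries all $k$-subsets of $O(k\ell/\eps)^{\ell}$ candidate curves. Some superpolynomial dependence on $k$ and on $\ell$ is necessary unless $\mathrm{P}=\mathrm{NP}$~\cite{DKS,BDG}. To our knowledge, however, this bound has been neither improved nor shown to be optimal. In this paper we ask what the right dependence is, and which other objectives admit such an approximation scheme.

\paragraph{Our results}
Throughout the paper let
\[ B=\big(k(k+\ell)\big)^{1/4}. \]
We give a deterministic $(1+\eps)$-approximation for $(k,\ell)$-center with running time $O(B/\eps)^{k\ell}\cdot nm$ (Theorem~\ref{thm:center}). Thus the factor $k\ell$ in the base drops to its fourth root if $k\le\ell$, and to $\sqrt{k}$ if $k\ge \ell$, up to constants. The dependence on the input size becomes linear.

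We then show that both exponents are optimal under the Strong Exponential Time Hypothesis (SETH). For fixed $\eps<1/2$ and $\gamma>0$ there is no algorithm with running time $B^{(1-\gamma)k\ell}(nm)^{O(1)}$. This holds for $k=1$ and for every polynomial relation $k=\lceil\ell^{\theta}\rceil$ (Theorem~\ref{thm:hardB}). For a single center, the dependence on $\ell$ is therefore $\ell^{(1/4\pm o(1))\ell}$. Likewise, $\eps^{-k\ell}$ cannot be replaced by $\eps^{-(1-\gamma)k\ell}$, whatever the dependence on $k$ and $\ell$ (Theorem~\ref{thm:hardeps}). The two lower bounds use different instances. We do not know whether their product is a lower bound when $1/\eps$ and $k\ell$ are polynomially related.

Finally, we extend the approximation scheme from the maximum and the sum to all monotone norms of the vector of distances (Theorem~\ref{thm:norm}). This includes $(k,\ell)$-median and $(k,\ell)$-means, as well as weighted, ordered and socially fair objectives. The algorithm is deterministic. It takes time $(k\ell/\eps)^{O(k\ell)}\cdot nm$ and evaluates $(k\ell/\eps)^{O(k\ell)}$ subgradients of the norm. Here we do not determine the constant in the exponent.

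\paragraph{Challenge and ideas}
A constant-factor approximation tells us a curve $\sigma$ close to each optimal center. What it does not tell us is where the center has short back-and-forth moves along the long edges of $\sigma$. There are two questions to answer for each such move.
\begin{compactenum}[(A)]
\item At which height does it occur? It was shown in~\cite{DKS} that only heights near significant extrema of the input curves matter.
\item On which edge of $\sigma$ does it occur? An input curve may admit many matchings with $\sigma$, which place the same extremum on different edges.
\end{compactenum}
Our main observation is that the ambiguity in (B) has to be paid for with vertices. Measure lengths in units of the optimal radius. A point at distance $A$ from both ends of its edge can be confused with points on only $O(1+\ell/A)$ other edges (Lemma~\ref{lem:cross}). There are $O(\ell A)$ locations closer than $A$ to an end of an edge, and the $k\ell$ vertices of an optimal solution give rise to $O(k\ell(1+\ell/A))$ further ones. For $A=\sqrt{k\ell}$ this makes $O(\ell B^2)$ locations. Each move uses two vertices, so a center chooses at most $\ell/2$ of them, in $O(B)^\ell$ ways. Our lower bound realizes the same trade-off. A zigzag of slowly growing amplitude can be matched to itself with many different shifts, and we use the choice of shift to express disjunctions.

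For general norms a center may ignore some input curves, so that (A) is no longer settled by collecting all extrema. We weight the input curves by a subgradient of the objective at the current solution. If that solution is not yet good, then a missing vertex of an optimal center lies near a weighted quantile of the extrema.

\paragraph{Related Work}
Buchin et al.~\cite{BDG} showed that $(1,\ell)$-center for time series is NP-hard to approximate within any factor below $3/2$ when $\ell$ is part of the input. They also gave constant-factor approximations in higher dimensions. For the median objective in $\RR^d$, Buchin, Driemel and Rohde~\cite{BDR} gave a randomized approximation scheme whose centers have $2\ell-2$ vertices, and Cheng and Huang~\cite{CH} gave one with $\ell$ vertices. For coresets see Munteanu et al.~\cite{MRSS} and the references there.

Under the discrete Fr\'echet distance, curves of bounded complexity form a doubling space, which is false in our setting~\cite{DKS}. For that distance Buchin, Driemel and Struijs~\cite{BDS} gave an approximation scheme for the center objective. Driemel et al.~\cite{DHPS,DHPSY} gave near-linear time schemes for the median objective in which $k$ is part of the input. Fine-grained lower bounds for Euclidean $k$-center are due to Blank et al.~\cite{BBC}.

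Abbasi et al.~\cite{ABB} gave randomized approximation schemes for all monotone norms in spaces of bounded scatter dimension, with running time polynomial in $n$. The idea of finding badly served points by means of a subgradient is theirs. We are not aware of an earlier scheme for general norms under the continuous Fr\'echet distance.

\section{Preliminaries}

A \emph{curve} is a piecewise linear function $\tau:[0,1]\to\RR$, given by its sequence of \emph{vertices}. We call $\tau(t)$ the \emph{height} at time $t$, and we write $\tau[s,t]$ for a subcurve. The set of curves with at most $m$ vertices is $\Delta_m$. A \emph{drop} of $\tau$ is a pair of times $a<b$, and its size is $\tau(a)-\tau(b)$. We write $[k]=\{1,\dots,k\}$.

The Fr\'echet distance satisfies $d_F(\tau,c)\le r$ if and only if the two curves can be reparametrized, continuously and monotonically, so that $|\tau(t)-c(t)|\le r$ for all $t$. We call this an \emph{$r$-matching}. Once a matching is fixed, we use its clock for both curves, and either curve may pause. By inserting pauses, a matching of $\tau$ with $c$ and a matching of $c$ with $\sigma$ can be run on one clock. The distance $d_F$ is a pseudometric. Deleting a vertex that lies between its two neighbors does not affect any distance. For $\tau\in\Delta_m$ and $c\in\Delta_\ell$, Alt and Godau~\cite{AG} decide $d_F(\tau,c)\le r$ in time $O(m\ell)$ and compute $d_F(\tau,c)$ in time $O(m\ell\log(m\ell))$.

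We use the following facts without further mention.

\begin{observation}
$r$-matchings of consecutive subcurves can be concatenated. Moving every vertex by at most $r$ moves a curve by at most $r$. If the heights on $\tau[s,t]$ lie in an interval of length $r$, then $d_F(\tau[0,s],\tau[0,t])\le r$.
\end{observation}

The next lemma is well known, see for example~\cite{DKS,BDNP}.

\begin{lemma}\label{lem:seg}
Let $u\le v$. Suppose that $|\tau(0)-u|\le r$ and $|\tau(1)-v|\le r$, that $\tau$ stays in $[u-r,v+r]$, and that no drop of $\tau$ exceeds $2r$. Then $\tau$ is within distance $r$ of the segment from $u$ to $v$.
\end{lemma}
\begin{proof}
The function $g(t)=\max\{u,\max\tau[0,t]-r\}$ is non-decreasing, starts at $u$, never exceeds $v$, and satisfies $|g-\tau|\le r$. At the end, move from $g(1)$ to $v$ while $\tau$ pauses.
\end{proof}

\begin{corollary}\label{cor:shortcut}
Let $\tau$ and $c$ be $r$-matched, and let $c(s)\le c\le c(t)$ on $[s,t]$. If no drop of $\tau[s,t]$ exceeds $2r$, then $\tau[s,t]$ is within distance $r$ of the segment from $c(s)$ to $c(t)$.
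\end{corollary}

\subsection{Problem statement}

The input consists of a set $P\subseteq\Delta_m$ of $n$ curves, integers $k\ge1$ and $\ell\ge2$, and $\eps\in(0,1]$. A norm $f$ on $\RR^P$ is \emph{monotone} if $f(x)\le f(y)$ whenever $0\le x\le y$. For a set $C\subseteq\Delta_\ell$ of at most $k$ curves let $d_F(\tau,C)=\min_{c\in C}d_F(\tau,c)$ and
\[ \cost_f(C)=f\big((d_F(\tau,C))_{\tau\in P}\big). \]
The minimum cost is attained by compactness, and we denote it by $\opt_f$. The maximum norm gives $(k,\ell)$-center, for which we write $\cost_\infty$ and $\opt_\infty$. The sum gives $(k,\ell)$-median.

A general norm is given by a \emph{subgradient oracle}. For $x\ge0$ it returns a vector $w\ge0$ with
\[ \langle w,x\rangle=f(x) \qquad\text{and}\qquad \langle w,y\rangle\le f(y)\ \text{ for all }y\ge0 . \]
The positive part of any subgradient of $f$ at $x$ has these properties. For the median objective $w$ is the all-ones vector. Our algorithms run on a real RAM.

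\section{On turns of time series}

We work with a variant of the signatures of~\cite{DKS}, in which each extremum is judged separately by its prominence, or persistence~\cite{ELZ}. No general position assumption is needed.

\begin{definition}[$r$-turn]
Let $r\ge0$. Suppose that the maximum of $\tau$ on an interval $[t_1,t_2]$ exceeds both $\tau(t_1)$ and $\tau(t_2)$ by more than $2r$. Then the first vertex in $[t_1,t_2]$ that attains this maximum is an \emph{$r$-peak} of $\tau$. An \emph{$r$-turn} is an $r$-peak of $\tau$ or of $-\tau$. The curve $\tau^r$ connects the start point, the $r$-turns and the end point of $\tau$ in their order along $\tau$.
\end{definition}

An $r$-turn is also an $r'$-turn for every $r'<r$. Let $\lambda(\tau)$ be the least $r\ge 0$ for which $\tau$ has at most $\ell-2$ $r$-turns, and let $\widehat\tau=\tau^{\lambda(\tau)}\in\Delta_\ell$. Let $H(\tau)$ be the set of heights of the two endpoints and the $\lambda(\tau)$-turns, so that $|H(\tau)|\le\ell$. All of these can be computed in linear time (Section~\ref{sec:compute}).

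\subsection{Useful properties of turns}

The first three lemmas are counterparts of the properties of signatures proved in~\cite[Section~3.1]{DKS}.

\begin{lemma}\label{lem:simpl}
For every curve $\tau$ and every $r\ge0$ we have $d_F(\tau,\tau^r)\le2r$.
\end{lemma}
\begin{proof}
Let $s<t$ be the times of two consecutive vertices of $\tau^r$. By symmetry assume $\tau(s)\le\tau(t)$. There is no $r$-turn in $(s,t)$, so $\tau[s,t]$ stays in $[\tau(s)-2r,\tau(t)+2r]$. If a drop $a<b$ in $[s,t]$ exceeded $4r$, then $\tau(a)>\tau(s)+2r$, and the interval $[s,b]$ would define an $r$-peak. Now apply Lemma~\ref{lem:seg} with $2r$.
\end{proof}

\begin{lemma}\label{lem:turns}
Let $c\in\Delta_\ell$ and $d_F(\tau,c)\le r$.
\begin{compactenum}[(i)]
\item The curve $\tau$ has at most $\ell-2$ $r$-turns.
\item If $r>0$, then for every $r$-turn $\tau(t)$ there is a vertex $c(t')$ with $d_F(\tau[0,t],c[0,t'])\le4r$.
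\end{compactenum}
\end{lemma}
\begin{proof}
Fix an $r$-matching. If $t_1<t<t_2$ and $\tau(t)$ exceeds both $\tau(t_1)$ and $\tau(t_2)$ by more than $2r$, then $c(t)>\max\{c(t_1),c(t_2)\}$. Hence $c$ has a local maximum strictly inside $[t_1,t_2]$.

(i) Between two consecutive $r$-peaks there is a time at which $\tau$ is more than $2r$ below both. If the second peak is higher, take the right end of the interval that defines the first. Otherwise take the left end of the interval that defines the second. Add the left end for the very first peak and the right end for the very last. These times delimit one interval per peak, and each interval contains its own interior local maximum of $c$. The same holds for $-\tau$ and local minima, and $c$ has at most $\ell-2$ interior vertices.

(ii) Let $\tau(t)$ be an $r$-peak. Shrink its defining interval until $\tau\ge\tau(t)-3r$ on it, keeping both ends more than $2r$ below $\tau(t)$. The interval contains a vertex $c(t')$. We have $d_F(\tau[0,t],\tau[0,t'])\le3r$ and $d_F(\tau[0,t'],c[0,t'])\le r$.
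\end{proof}

\begin{corollary}\label{cor:H}
If $c\in\Delta_\ell$ and $d_F(\tau,c)\le r$, then $d_F(\tau,\widehat\tau)\le2\lambda(\tau)\le2r$, and $H(\tau)$ contains the height of every $r$-turn of $\tau$.
\end{corollary}

For $R>0$, sort the vertex heights of a curve $c\in\Delta_\ell$ and split them at every gap larger than $5R$. We call the intervals spanned by the resulting groups the \emph{$R$-blocks} of $c$. Each has length at most $5\ell R$.

\begin{lemma}\label{lem:blocks}
Let $c\in\Delta_\ell$ and $d_F(\tau,c)\le r\le R$. Obtain $c'$ from $c$ by deleting all vertices in some $R$-blocks, each of which has distance more than $R$ from $H(\tau)$. Then $d_F(\tau,c')\le r$.
\end{lemma}
\begin{proof}
Deleting a block leaves the other blocks unchanged, so it suffices to delete one block $[\alpha,\beta]$. The interval $I=[\alpha-5R,\beta+5R]$ contains no vertex heights outside this block. It contains no endpoint of $c$, because the endpoints are within $r$ of $H(\tau)$.

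Fix an $r$-matching. Let $[s,t]$ be a maximal time interval on which $c$ stays in $I$, and suppose that it contains a vertex. By symmetry assume $c(s)=\alpha-5R$. If also $c(t)=\alpha-5R$, then $\max c[s,t]\in[\alpha,\beta]$. So $\max\tau[s,t]\in[\alpha-r,\beta+r]$, while $\tau(s),\tau(t)\le\alpha-4R$. This gives an $r$-peak within $R$ of the block, contrary to Corollary~\ref{cor:H}. Hence $c(t)=\beta+5R$.

Suppose that $\tau[s,t]$ has a drop $a<b$ exceeding $2r$. Then $c(a)>c(b)\ge c(s)$, so $\max c[s,b]$ is attained at a vertex and lies in $[\alpha,\beta]$. Thus $\max\tau[s,b]$ lies in $[\alpha-r,\beta+r]$ and exceeds both $\tau(s)$ and $\tau(b)$ by more than $2r$. This is the same contradiction. By Corollary~\ref{cor:shortcut} we can replace $c[s,t]$ by a segment. Doing so for all such intervals produces $c'$.
\end{proof}

The last lemma is the source of the exponent $1/4$. It says that two prefixes of a short curve can be close only if few long edges lie between their ends.

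\begin{lemma}\label{lem:cross}
Let $\sigma\in\Delta_\ell$, $x\le y$ and $d_F(\sigma[0,x],\sigma[0,y])\le r$ with $r>0$. Let $h\in\RR$, and let $J\ge2$ be an integer. Then at most $\ell/(J-1)$ edges of $\sigma$ are contained in $\sigma[x,y]$ and cover $[h-Jr,h+Jr]$.
\end{lemma}
\begin{proof}
Let $s$ be the number of these edges. For a curve $\pi$, let $N_j(\pi)$ be the largest number of non-overlapping subcurves of $\pi$ that have one end at height at most $h-jr$ and the other at height at least $h+jr$. For $1\le j<J$ we have
\[ N_j(\sigma[0,x])\ \ge\ N_{j+1}(\sigma[0,y])\ \ge\ N_{j+1}(\sigma[0,x])+s . \]
The first inequality transfers the subcurves along an $r$-matching, and the second appends the $s$ edges. Summing over $j$ gives $N_1(\sigma[0,x])\ge(J-1)s$. On the other hand, choose a height in $(h-r,h+r)$ that is not a vertex height. Every subcurve counted by $N_1$ passes through it, and $\sigma$ passes through it fewer than $\ell$ times.
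\end{proof}

\section{$(k,\ell)$-center}

We start from a constant-factor approximation. Lemma~\ref{lem:const} provides a set $\Sigma\subseteq\Delta_\ell$ of at most $k$ curves and a number $U$ with $\cost_\infty(\Sigma)\le U\le8\opt_\infty$. If $U=0$ we are done. Otherwise put
\[ R=3U,\qquad J=\lceil\sqrt{k\ell}\,\rceil+1,\qquad A=8(J+1). \]
Distances between points on a curve $\sigma\in\Sigma$ are measured by arc length along $\sigma$. The \emph{depth} of a point is its distance to the nearest vertex of $\sigma$.

\begin{algo}[Generate candidates for $(k,\ell)$-center]\label{alg:center}
The input is a radius $\delta\in(0,U]$ and a resolution $\beta\in(0,U]$. If some input curve has more than $\ell$ $\delta$-turns, return the empty set. Otherwise do the following for each $\sigma\in\Sigma$.
\begin{compactenum}[1.]
\item Call a point $x$ on $\sigma$ a \emph{pin} if it has depth at least $AR$ and some $\tau\in P$ has a $\delta$-turn $\tau(t)$ with $\tau(t)=\sigma(x)$ and $d_F(\tau[0,t],\sigma[0,x])\le2R$.
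\item Go through the pins, and keep a pin if no pin kept so far is within distance $R$ of it. If more than $27\ell B^2$ pins are kept, stop and return the empty set.
\item The \emph{sites} are the kept pins and all points of depth $jR$ for $j=0,1,\dots,A+6$.
\item For every sequence of sites $z_1\le\dots\le z_\ell$ that uses at most $\ell/2$ distinct sites other than vertices of $\sigma$, output all curves with vertices $\sigma(z_j)+i_j\beta$ for $j=1,\dots,\ell$, where the $i_j$ are integers with $|i_j\beta|\le10R$.
\end{compactenum}
\end{algo}

\begin{lemma}\label{lem:size}
Algorithm~\ref{alg:center} outputs at most $kL$ curves, where $L=O(BU/\beta)^\ell$, and takes time $\poly(k\ell)\cdot(nm+L)$.
\end{lemma}
\begin{proof}
For each $\sigma$, each of the at most $n\ell$ turns determines at most one possible pin per edge. We test it in time $O(m\ell)$. There are $O(\ell B^2+\ell A)=O(\ell B^2)$ sites, and hence $O(B^2)^{\ell/2}$ sets of at most $\ell/2$ sites. Such a set and the vertices of $\sigma$ together have at most $3\ell/2$ elements, so they support $2^{O(\ell)}$ ordered sequences of length $\ell$. Each sequence gives at most $(20R/\beta+1)^\ell$ curves.
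\end{proof}

\begin{lemma}\label{lem:pins}
If $\opt_\infty\le\delta$, then Algorithm~\ref{alg:center} does not stop early.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:turns}(i), no input curve has more than $\ell$ $\delta$-turns. Fix an optimal solution and a curve $\sigma\in\Sigma$. Let $x$ be a kept pin, defined by a turn of $\tau$, and let $c$ be the center nearest to $\tau$. By Lemma~\ref{lem:turns}(ii) there is a vertex $c(t')$ with $d_F(\sigma[0,x],c[0,t'])\le2R+4\delta\le4R$. We charge $x$ to this vertex.

Consider the pins charged to one vertex. Their prefixes of $\sigma$ have pairwise distance at most $8R$. In particular their heights differ by at most $8R$, so each edge carries at most $9$ of them. Let $x$ be the first and $y$ the last of these pins, and let $h=\sigma(x)$. Every edge that carries one of them covers
\[ [h-(A-8)R,\ h+(A-8)R]=[h-8JR,\ h+8JR], \]
and all but two of these edges are contained in $\sigma[x,y]$. By Lemma~\ref{lem:cross} with $r=8R$, there are at most $2+\ell/\sqrt{k\ell}$ such edges. The solution has at most $k\ell$ vertices, so at most $18k\ell+9\ell\sqrt{k\ell}\le27\ell B^2$ pins are kept.
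\end{proof}

\begin{lemma}\label{lem:cand}
If $\opt_\infty\le\delta$, then the output of Algorithm~\ref{alg:center} contains a solution of cost at most $\delta+\beta$.
\end{lemma}
\begin{proof}
Among the solutions of cost at most $\delta$, take one with the fewest vertices in total, and let $c$ be one of its centers. We show that the output contains a curve within distance $\beta$ of $c$.

By minimality, $c$ changes direction at every interior vertex, and $c$ is within distance $\delta$ of some input curve. So there is a $2U$-matching of $c$ with some $\sigma\in\Sigma$, which we fix. Assign to every vertex of $c$ a time at which it is visited, using $0$ and $1$ for the endpoints. We call the point of $\sigma$ at this time the \emph{image} of the vertex.

\begin{claim}\label{cl:site}
The image of every vertex of $c$ is within distance $7R$ of a site.
\end{claim}
\begin{proof}
Let the vertex have time $t_0$ and image $x$. If $x$ has depth at most $(A+6)R$, then there is a site within distance $R$. Otherwise let $e$ be the edge containing $x$ and let $h=\sigma(x)$. By symmetry assume that $e$ ascends. For $j\in\{-10,-5,5\}$, let $t_j$ be a time at which $\sigma$ is on $e$ at height $h+jR$. These times exist since $A\ge10$.

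Let $s$ and $t$ be times at which $c$ attains its minimum and its maximum on $[t_{-5},t_5]$. Then $c(s)\le h-4R$ and $\sigma(s)\le h-3R$, so $s<t_0$. In the same way $c(t)\ge h+4R$ and $t>t_0$. The subcurve $c[s,t]$ begins and ends by going up, and it changes direction at $t_0$. Replacing it by a segment therefore reduces the number of vertices. By minimality, some $\tau\in P$ is within distance $\delta$ of $c$ but not of the new curve.

Run a $\delta$-matching of $\tau$ with $c$ on the same clock, so that $|\tau-\sigma|\le R$ at all times. By Corollary~\ref{cor:shortcut}, $\tau[s,t]$ has a drop $a<b$ exceeding $2\delta$. We have $\tau(a)\ge h-6R$ and $\tau(t_{-10})\le h-9R$. Hence the interval $[t_{-10},b]$ defines a $\delta$-peak $\tau(u)$, and its height lies in $[h-6R,h+6R]$.

Let $x'$ be the point of $e$ at height $\tau(u)$. It is within distance $6R$ of $x$, so it has depth at least $AR$. At time $u$ the curve $\sigma$ is on $e$ and within distance $R$ of $x'$, so $d_F(\tau[0,u],\sigma[0,x'])\le2R$. Thus $x'$ is a pin, and there is a kept pin within distance $R$ of it.
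\end{proof}

\begin{claim}\label{cl:pair}
The image of every interior local minimum of $c$ is within distance $2R$ of a vertex of $\sigma$ or of the image of an interior local maximum of $c$.
\end{claim}
\begin{proof}
Suppose that the image $x$ lies on an edge $e$ and has depth more than $2R$. Run the clock from the minimum to the adjacent vertex of $c$, backward if $e$ ascends and forward if $e$ descends. Then $\sigma$ moves towards the lower end of $e$. During this period $c\ge\sigma(x)-R$, and hence $\sigma\ge\sigma(x)-2R$. So $\sigma$ stays in the interior of $e$ and within distance $2R$ of $x$. In particular the adjacent vertex is not an endpoint of $c$, so it is an interior local maximum.
\end{proof}

The curve $c$ has at most $\ell/2$ interior local maxima. Choose a site for each of them by Claim~\ref{cl:site}, and let $Z$ consist of these sites and the vertices of $\sigma$. By Claim~\ref{cl:pair}, every image is within distance $9R$ of $Z$. Map each image to its nearest point in $Z$, taking the earlier one in case of a tie. This map preserves the order along $\sigma$. It assigns to the $j$th vertex of $c$ a site $z_j$ whose height differs from that of the vertex by at most $10R$. Round each difference towards zero to a multiple of $\beta$, and repeat the last vertex if there are fewer than $\ell$. The resulting curve is output in Step~4.
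\end{proof}

\begin{theorem}\label{thm:center}
There is an absolute constant $C$ such that, for all $k$, $\ell$ and $\eps\in(0,1]$, a $(1+\eps)$-approximation to the $(k,\ell)$-center problem can be computed deterministically in time
\[ \Big(C\,\big(k(k+\ell)\big)^{1/4}/\eps\Big)^{k\ell}\cdot nm . \]
\end{theorem}
\begin{proof}
We maintain a lower bound $a\le\opt_\infty$ and a solution of cost at most $b$, starting with $a=U/8$, $b=U$ and $\Sigma$. In each round we set $\beta=(b-a)/3$ and $\delta=a+\beta$ and run Algorithm~\ref{alg:center}. We test whether some set of at most $k$ candidates has cost at most $\delta+\beta$. If so, we set $b=\delta+\beta$. If not, then $\opt_\infty>\delta$ by Lemma~\ref{lem:cand}, and we set $a=\delta$. We stop once $b-a\le\eps U/8$, at which point $b\le(1+\eps)\opt_\infty$.

Among $kL$ candidates there are at most $(eL)^k$ sets of size at most $k$, and each is tested in time $O(k\ell nm)$. By Lemma~\ref{lem:size}, a round takes time $O(BU/\beta)^{k\ell}\cdot nm$. The resolution $\beta$ shrinks by the factor $2/3$ in each round and is always larger than $\eps U/24$. The bounds therefore form a geometric series with sum $O(B/\eps)^{k\ell}\cdot nm$.
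\end{proof}

\section{$(k,\ell)$-median and other norms}

In this section $f$ is an arbitrary monotone norm. Let $Q=\lceil10^6k^3\ell^2/\eps^2\rceil$. Consider finitely many reals with non-negative weights of total $M>0$. Their \emph{quantiles} are, for $j\in[Q]$, the least $v$ such that $(-\infty,v]$ has weight at least $jM/Q$. Every closed interval of weight at least $M/Q$ contains a quantile. Each quantile can be found in linear time by weighted selection.

We store a solution in a table with $k$ rows and $\ell$ columns, in which each cell is blank or holds a real number. A row represents the curve through its non-blank entries. A completely blank row represents the constant curve $0$.

\begin{algo}[Search for a monotone norm]\label{alg:norm}
A call receives a table $\widetilde C$, a set $V$ of heights and a set $W$ of scales. The first call has a blank table, $V=\{0\}$ and $W=\emptyset$.
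\begin{compactenum}[1.]
\item For each $\tau\in P$ compute $x_\tau$ with $d_F(\tau,\widetilde C)\le x_\tau\le(1+\eps/20)\,d_F(\tau,\widetilde C)$, using Lemma~\ref{lem:dist}. Let $w$ be the answer of the oracle for $x$. Record $\widetilde C$ with the value $X=\langle w,x\rangle=f(x)$.
\item If $X=0$ or the recursion has depth $5k\ell$, return.
\item Give each $\tau\in P$ the \emph{weight} $w_\tau x_\tau$, and give the same weight to every element of $H(\tau)$ and to the number $x_\tau$. Add the quantiles of all these heights to $V$, and the quantiles of the numbers $x_\tau$ to $W$.
\item Recurse on every table obtained from $\widetilde C$ by one \emph{edit}. An edit makes one cell blank or writes into it a value $v+js/Q$, where $v\in V$, $s\in W$ and $j$ is an integer with $|j|\le Q^2$.
\end{compactenum}
The output is the recorded solution with the smallest value.
\end{algo}

\begin{lemma}\label{lem:norm}
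For every $\Gamma>\opt_f$, Algorithm~\ref{alg:norm} records a value of at most $(1+\eps)\Gamma$.
\end{lemma}
\begin{proof}
Fix an optimal solution with centers $c_i$ and clusters $P_i$, omitting empty clusters. For $\tau\in P_i$ let $r_\tau=d_F(\tau,c_i)$. Let $\mu_i=\Gamma/f(\one_{P_i})$, and write $w(G)=\sum_{\tau\in G}w_\tau$. In every call we have
\begin{equation}\label{eq:w}
\langle w,r\rangle\le\Gamma\qquad\text{and}\qquad\mu_i\,w(P_i)\le\Gamma .
\end{equation}
Let $D_i=d_F(c_i,\widetilde C)$. The triangle inequality gives $D_i\one_{P_i}\le x+r$, and so
\begin{equation}\label{eq:D}
D_i\,\Gamma/\mu_i\le X+\Gamma .
\end{equation}

Suppose that every recorded value exceeds $(1+\eps)\Gamma$. We describe a path in the recursion tree that can always be extended but never uses more than $4k\ell$ edits, which is absurd. Note that $V$ and $W$ only grow along a path, and that the heights in Step~3 have total weight at most $\ell X$.

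The first part of the path finds a rough copy of every center. It is a deterministic analogue of seeding by distance sampling~\cite{AV}.

\begin{claim}\label{cl:seed}
If $X>320k^2\Gamma$, then there is an index $i$ with $D_i>80k\mu_i$ such that, after Step~3, some curve in $\Delta_\ell$ with vertices in $V$ is within distance $80k\mu_i$ of $c_i$.
\end{claim}
\begin{proof}
We have $x_\tau\le2(r_\tau+D_i)$ on $P_i$, so $X\le2\Gamma+2\sum_iD_iw(P_i)$. Choose $i$ with $D_iw(P_i)\ge X/(4k)$. Then \eqref{eq:w} gives $D_i>80k\mu_i$. By \eqref{eq:D} we have $D_i\le2X\mu_i/\Gamma$, and hence $w(P_i)\ge\Gamma/(8k\mu_i)$.

Let $\rho=16k\mu_i$ and $G=\{\tau\in P_i:r_\tau\le\rho\}$. By \eqref{eq:w}, $w(P_i\setminus G)\le\Gamma/\rho\le w(P_i)/2$. On $G$ we have $x_\tau\ge D_i-\rho\ge D_i/2$. So the curves in $G$ have total weight at least $D_iw(P_i)/4\ge X/(16k)$.

Let $h$ be the height of a vertex of $c_i^{2\rho}$. We claim that $[h-\rho,h+\rho]$ meets $H(\tau)$ for every $\tau\in G$. This is clear for the endpoints. For a $2\rho$-peak of $c_i$, consider its defining interval under a $\rho$-matching with $\tau$. On this interval the maximum of $\tau$ is within $\rho$ of $h$, and at both ends $\tau<h-3\rho$. So the maximum is a $\rho$-peak of $\tau$, and Corollary~\ref{cor:H} applies. Minima are symmetric.

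Since $Q\ge16k\ell$, the interval $[h-\rho,h+\rho]$ contains a quantile. Move every vertex of $c_i^{2\rho}$ to such a quantile. By Lemma~\ref{lem:simpl}, the resulting curve is within distance $4\rho+\rho=80k\mu_i$ of $c_i$.
\end{proof}

As long as $X>320k^2\Gamma$, we write the curve of Claim~\ref{cl:seed} into row $i$, using $\ell$ edits. From then on $D_i\le80k\mu_i$, so no index is chosen twice. After at most $k\ell$ edits we have $X\le320k^2\Gamma$. By \eqref{eq:D}, the table now contains for every $i$ a curve $a_i$ with
\[ d_F(a_i,c_i)\le K\mu_i,\qquad\text{where }K=321k^2, \]
and the vertices of $a_i$ lie in $V$. With at most $k\ell$ further edits we write $a_i$ into row $i$ for all $i$.

The second part of the path refines the rows. Let
\[ R_i=40K\mu_i/\eps\qquad\text{and}\qquad\rho_i=\eps\mu_i/(8k). \]
By a block of $c_i$ we mean an $R_i$-block. Row $i$ is \emph{coarse} if it holds $a_i$. It is \emph{fine} if there is a set of \emph{revealed} blocks of $c_i$ with the following two properties. First, every block within distance $R_i$ of $H(a_i)$ is revealed. Second, cell $j$ holds the $j$th vertex of $c_i$ up to an error of $\rho_i$ if this vertex is in a revealed block, and all other cells are blank.

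For a fine row, let $c_i'$ be $c_i$ without the vertices of the unrevealed blocks. Lemma~\ref{lem:blocks}, applied to $a_i$, gives $d_F(a_i,c_i')\le K\mu_i$. So in both states the curve $\tilde c_i$ in row $i$ satisfies
\begin{equation}\label{eq:close}
d_F(\tilde c_i,c_i)\le2K\mu_i+\rho_i\le\eps R_i/10 .
\end{equation}

\begin{claim}\label{cl:refine}
Suppose that the row of every $c_i$ is coarse or fine and that $X>(1+\eps)\Gamma$. Then we can make a coarse row fine with $\ell$ edits, or we can reveal a further block in a fine row with one edit per vertex of the block.
\end{claim}
\begin{proof}
Call $\tau\in P_i$ \emph{bad} if $x_\tau>(1+\eps/4)r_\tau+2\rho_i$. By \eqref{eq:w}, the other curves have total weight at most $(1+\eps/2)\Gamma$. So the bad curves have weight at least $\eps X/4$. Choose $i$ such that the bad curves in $P_i$ have weight at least $\eps X/(4k)$.

If $\tau\in P_i$ and $r_\tau>R_i$, then \eqref{eq:close} gives $x_\tau\le(1+\eps/20)(1+\eps/10)r_\tau$, so $\tau$ is not bad. Hence every bad $\tau\in P_i$ has $r_\tau\le R_i$ and, again by \eqref{eq:close}, $x_\tau\in[2\rho_i,2R_i]$. After Step~3 the set $W$ therefore contains some $s\in[2\rho_i,2R_i]$. Since $R_i/\rho_i=102720\,k^3/\eps^2$, we have $s/Q\le\rho_i$ and $Qs\ge6\ell R_i$. It follows that edits can write, up to an error of $\rho_i$, all vertices of any block within distance $R_i$ of $V$. If row $i$ is coarse, this makes it fine, because $H(a_i)\subseteq V$.

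Now let row $i$ be fine, and let $\tau\in P_i$ be bad. Some unrevealed block is within distance $R_i$ of $H(\tau)$. Otherwise Lemma~\ref{lem:blocks} would give $d_F(\tau,c_i')\le r_\tau$, so that $x_\tau\le(1+\eps/20)(r_\tau+\rho_i)$. There are at most $\ell$ blocks. So for one unrevealed block, the heights within distance $R_i$ of it have weight at least $\eps X/(4k\ell)\ge\ell X/Q$. This block is within distance $R_i$ of a quantile, and we can reveal it.
\end{proof}

By our assumption, Claim~\ref{cl:refine} can be applied indefinitely. But each row becomes fine only once, and each vertex is revealed only once. So the second part has at most $2k\ell$ edits and the whole path at most $4k\ell$. This is the desired contradiction.
\end{proof}

\begin{theorem}\label{thm:norm}
For every monotone norm $f$, a solution of cost at most $(1+\eps)\opt_f$ can be computed deterministically in time $(k\ell/\eps)^{O(k\ell)}\cdot nm$ with $(k\ell/\eps)^{O(k\ell)}$ calls to a subgradient oracle. In particular, this time bound holds for the $(k,\ell)$-median problem.
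\end{theorem}
\begin{proof}
A recorded value is an upper bound on the cost of its solution. The algorithm does not depend on $\Gamma$, so Lemma~\ref{lem:norm} gives the approximation factor as $\Gamma$ tends to $\opt_f$. The sets $V$ and $W$ have size $O(k\ell Q)$. Thus each call takes time $\poly(k\ell/\eps)\cdot nm$ and has $\poly(k\ell/\eps)$ children, and the depth is at most $5k\ell$.
\end{proof}

\section{Constant-factor approximation}

As in~\cite{DKS}, we simplify the input curves first and then cluster the simplifications.

\begin{lemma}\label{lem:const}
In time $O(nm)+\poly(k\ell)\cdot n$ we can compute a set $\Sigma\subseteq\Delta_\ell$ of at most $k$ curves and a number $U$ with $\cost_\infty(\Sigma)\le U\le8\opt_\infty$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:H}, $d_F(\tau,\widehat\tau)\le2\lambda(\tau)\le2\opt_\infty$ for every $\tau\in P$. So the curves $\widehat\tau$ are covered by $k$ balls of radius $3\opt_\infty$. The farthest-point algorithm of Gonzalez~\cite{Gon} uses $O(nk)$ distance computations to select a set $\Sigma$ of at most $k$ of these curves that covers them with radius $U'\le6\opt_\infty$. Let $U=U'+2\max_{\tau\in P}\lambda(\tau)$.
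\end{proof}

\section{On computing turns}\label{sec:compute}

\begin{lemma}\label{lem:compute}
Given $\tau\in\Delta_m$, we can compute $\lambda(\tau)$, $\widehat\tau$, $H(\tau)$ and the $r$-turns for a given $r$ in time $O(m)$.
\end{lemma}
\begin{proof}
Let $v_j$ be a vertex. Going left from $v_j$, let $a_j$ be the lowest vertex height seen before the first other vertex of height at least $v_j$. Going right, let $b_j$ be the lowest vertex height seen before the first vertex of height more than $v_j$. Both scans include $v_j$ and stop at the end of the curve. Then $v_j$ is an $r$-peak if and only if $r$ is smaller than the threshold $(v_j-\max\{a_j,b_j\})/2$.

All $a_j$ are found in one pass with a stack. On reaching $v_j$, pop all lower vertices, let $a_j$ be the minimum of $v_j$ and their $a$-values, and push $v_j$. The values $b_j$ and the thresholds for $-\tau$ are found similarly. Finally, $\lambda(\tau)$ is the $(\ell-1)$st largest positive threshold, or $0$ if there are fewer. It is found by linear-time selection.
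\end{proof}

\begin{lemma}\label{lem:dist}
Given $\tau\in\Delta_m$, $c\in\Delta_\ell$ and $\eta\in(0,1]$, we can compute a number between $d_F(\tau,c)$ and $(1+\eta)\,d_F(\tau,c)$ in time $O(m\ell\log(2/\eta))+\poly(\ell)$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:H}, the number $d_F(\widehat\tau,c)+2\lambda(\tau)$ lies between $d_F(\tau,c)$ and $5d_F(\tau,c)$. Refine it by binary search with the decision procedure.
\end{proof}

\section{Hardness of clustering under the Fr\'echet distance}

SETH~\cite{IP} states that for every $\gamma>0$ there is a $q$ such that $q$-SAT on $\nu$ variables cannot be solved in time $O(2^{(1-\gamma)\nu})$. We also use the sparsification lemma~\cite{IPZ,IP}. For fixed $q$ and $\xi>0$, it writes a $q$-CNF formula, in time $2^{\xi\nu}\poly(\nu)$, as a disjunction of at most $2^{\xi\nu}$ $q$-CNF formulas on the same variables, in each of which every variable occurs $O(1)$ times. The lower bounds concern rational inputs in the usual bit model. There the algorithm of Theorem~\ref{thm:center} slows down by a polynomial factor only.

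We first isolate the geometry in a combinatorial problem. Fix integers $E,S,A\ge0$ and $k\ge1$. A \emph{cell} is a pair $(g,a)$ of a \emph{column} $g\in\ZZ$ and a \emph{row} $a\in[A]$. For a set $L$ of cells, let $L+x=\{(g+x,a):(g,a)\in L\}$. Let $I=\{-S,\dots,E\}$.

\begin{definition}
A \emph{query} consists of a set of \emph{options} $\mathcal O\subseteq[k]\times\{0,\dots,S\}$, two disjoint sets $L,F\subseteq I\times[A]$ of \emph{required} and \emph{forbidden} cells, and \emph{targets} $\alpha:I\times\{\lo,\hi\}\to[-2,2]$.

A \emph{configuration} consists of a set of cells $D_i$ and a function $y_i:\ZZ\times\{\lo,\hi\}\to\RR$ for each $i\in[k]$. It \emph{$t$-satisfies} the query if there is an option $(i,x)\in\mathcal O$ with
\[ L+x\subseteq D_i,\qquad(F+x)\cap D_i=\emptyset,\qquad|y_i(g+x,\cdot)-\alpha(g,\cdot)|\le t\ \text{ for all }g\in I. \]
It is \emph{$N$-bounded} if, for all $i$, we have $|D_i|\le N$ and $|y_i|\le1$, and both $D_i$ and $y_i$ are supported in the columns $0,\dots,E$.
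\end{definition}

The construction below encodes cells by short backward moves on a long edge. Such moves appear in the doubling dimension examples of~\cite{DKS}, and the amplitudes $1$, $2$ and $3$ are as in~\cite{BDG}. The new ingredient is the ramp that makes shifts possible.

\begin{lemma}\label{lem:geo}
From a list of queries we can construct a set $P$ of curves, one per query and $k$ further ones, in time polynomial in $k,E,S,A$ and the length of the list, such that the following holds.
\begin{compactenum}[(i)]
\item If an $N$-bounded configuration $1$-satisfies all queries, then there are $k$ curves, each with $2N+2E+O(1+S(A+k))$ vertices, that have $\cost_\infty$ at most $1$.
\item If at most $k$ curves of any complexity have $\cost_\infty$ at most $t<3/2$, then some configuration $t$-satisfies all queries.
\end{compactenum}
\end{lemma}
\begin{proof}
We add \emph{reference rows} $A+1,\dots,A+k$ and put $T=20(A+k+1)$. The columns $-S-1,\dots,E+S+1$ form the \emph{plateau}. Let $\phi(g)=T$ on the plateau. At distance $j\ge1$ from the plateau let $\phi(g)=\max\{0,T-j/S\}$, or $\phi(g)=0$ if $S=0$.

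Each of our curves has one \emph{tooth} for every column with $\phi(g)>0$, in the order of the columns, followed by a final vertex $0$. Outside the plateau the tooth has the vertices $0,\phi(g)$. On the plateau it has the vertices
\[ \lo_g,\quad 20+\omega_{g,1},\ 20-\omega_{g,1},\quad\dots,\quad 20(A+k)+\omega_{g,A+k},\ 20(A+k)-\omega_{g,A+k},\quad T+\hi_g . \]
So the tooth \emph{ascends} from a valley to a peak, with a \emph{notch} of amplitude $\omega_{g,a}$ at height $20a$. After the peak the curve \emph{descends} to the next valley. Amplitudes and offsets $\lo_g,\hi_g$ are $0$ unless stated otherwise.

In the curve of a query, the offsets of a column $g\in I$ are its targets. The amplitude is $3$ on $L$, it is $0$ on $F$, and it is $1$ on the rest of $I\times[A]$. Moreover $\omega_{-x,A+i}=1$ for every option $(i,x)$. For each $i\in[k]$ we also add a \emph{reference curve}. This is the curve of the query with the single option $(i,0)$, with $L=F=\emptyset$ and with zero targets, except that $\omega_{0,A+i}=3$.

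\medskip\noindent\emph{Proof of (i).}
Let $c_i$ have the offsets $y_i$, and amplitude $2$ on $D_i$ and at $(0,A+i)$. Notches of amplitude $0$ can be omitted, and there are at most $E+2S+3+2ST$ teeth. This gives the bound on the number of vertices.

Suppose that a query is satisfied by the option $(i,x)$. Regard every column with $\phi(g)=0$ as a tooth $0,0$. We match tooth $g$ of the query curve with tooth $g+x$ of $c_i$. If $g\in I$, then both teeth are on the plateau. Their offsets differ by at most $1$. So do their amplitudes, since a $3$ faces a $2$, and a $2$ faces a $1$ or a $3$. If $g\notin I$, then $g+x\notin\{0,\dots,E\}$. So neither tooth has notches or offsets, and $|\phi(g)-\phi(g+x)|\le1$. Hence the distance is at most $1$. The $i$th reference curve is matched with $c_i$ in the same way, with $x=0$.

\medskip\noindent\emph{Proof of (ii).}
A \emph{pass} of a curve $c$ is a subcurve that starts at height $10$, ends at height $T-10$, and otherwise stays strictly between these heights. A pass is \emph{dented in row $a$} if it contains times $s<s'$ with $c(s)>20a+3/2$ and $c(s')<20a-3/2$. These notions depend on $c$ alone.

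Let $c$ be $t$-matched with a curve $\tau\in P$. During an ascent of $\tau$, every drop of $c$ is smaller than $9$. During a descent, $c$ rises by less than $3$. At the valleys of $\tau$ we have $c<10$, and at the peaks on the plateau we have $c>T-10$. Since $T-20\ge20$, every ascent on the plateau contains exactly one pass, and consecutive columns of the plateau contain consecutive passes. We need three more facts.

\begin{compactenum}[(a)]
\item \emph{If $\omega_{g,a}=3$, then the pass of column $g$ is dented in row $a$.} At the times $s<s'$ of the two vertices of the notch, $c$ has the required heights. If $s$ came before the pass, or $s'$ after it, then $c$ would drop by more than $11$ during the ascent.

\item \emph{Every pass dented in row $a$ belongs to a column $g$ of the plateau with $\omega_{g,a}>0$.} Since $\tau(s)>20a>\tau(s')$, the curve $\tau$ moves down through the height $20a$ during the pass. Throughout the pass $\tau>8$, and at its end $\tau>T-12>20a$. So the move is not part of a descent, which would continue to a valley. It is therefore part of a notch in row $a$.

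\item \emph{For $g\in I$, the maximum of $c$ between the pass of column $g$ and the next pass is within $t$ of $T+\hi_g$. The minimum between this pass and the previous one is within $t$ of $\lo_g$.} The first period contains the peak of tooth $g$. Up to the following valley we have $\tau\le T+\hi_g$. From that valley until the next pass starts we have $c<19$, by the bound on drops. The statement on the minimum is symmetric.
\end{compactenum}

Let $c_i$ be a center within distance $t$ of the $i$th reference curve. By (a) it has a pass dented in row $A+i$, and by (b) it has none dented in another reference row. So $c_1,\dots,c_k$ are distinct, and they are all the centers. Number the passes of $c_i$ by consecutive integers such that pass $0$ is dented in row $A+i$. Let $D_i$ be the set of cells $(g,a)$ such that pass $g$ is dented in row $a\le A$. Let $y_i(g,\lo)$ be the minimum of $c_i$ between the passes $g-1$ and $g$, and let $T+y_i(g,\hi)$ be its maximum between the passes $g$ and $g+1$. Where these passes do not exist, let $y_i=0$.

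Suppose that the curve of a query is within distance $t$ of $c_i$. By (b), pass $0$ belongs to a column $-x$ with $(i,x)\in\mathcal O$. Hence column $g\in I$ contains pass $g+x$. Now (a), (b) and (c) give the three conditions for $t$-satisfying the query.
\end{proof}

Both reductions group Boolean variables into variables with a large domain, as is usual for lower bounds of this kind~\cite{Tra,LMS}. We call such a group a \emph{bundle}, and an assignment to its variables a \emph{value} of the bundle.

\begin{theorem}\label{thm:hardB}
Assume SETH, and fix $\theta\ge0$, $\gamma>0$ and $\eps\in(0,1/2)$. No algorithm computes a $(1+\eps)$-approximation to $(k,\ell)$-center on all instances with $k=\lceil\ell^\theta\rceil$ in time $B^{(1-\gamma)k\ell}(nm)^{O(1)}$.
\end{theorem}
\begin{proof}
Suppose that there is such an algorithm. We may assume $\gamma<1$, and we put $\xi=\gamma/4$. For every fixed $q$ we solve $q$-SAT on $\nu$ variables in time $2^{(1-\gamma/2+o(1))\nu}$.

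Apply the sparsification lemma and consider one of the resulting formulas. Color its variables greedily with $\chi=O(1)$ colors such that the variables of each clause get distinct colors. For a given $\ell$, let $M=2^b$ be the largest power of two that is at most $B^2/\log\ell$. Then $b=(2-o(1))\log_2B$. Choose the least $\ell$ with $(1-\xi)k\ell b/2\ge\nu$, so that $\nu=(1-\xi-o(1))k\ell b/2$. Split each color class into bundles of at most $b$ variables. This gives
\[ N\le\nu/b+\chi\le(1-\xi+o(1))\,k\ell/2 \]
bundles, each with at most $M$ values.

\medskip\noindent\emph{Layout.}
We choose an integer $s$ and shifts $z_1,\dots,z_q$. Each bundle $u$ gets a set of centers $K_u\subseteq[k]$, a row $a_u$, and a \emph{window} of cells in this row that contains a base cell $(g_u,a_u)$. The windows are pairwise disjoint.
\begin{compactitem}
\item If $\theta<1$, let $s=\lceil M/k\rceil=O(\sqrt{\ell/k}/\log\ell)$, $S=qs$, $z_j=js$, $K_u=[k]$ and $A=\lceil\sqrt{k\ell}\,\rceil$. The window of $u$ consists of the columns in $[g_u-qs,\,g_u+(q+1)s)$. All windows fit into the columns $0,\dots,E$ for $E=(2q+1)s\lceil N/A\rceil$. Both $E$ and $S(A+k)$ are $O(s\sqrt{k\ell})=o(\ell)$.
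\item If $\theta\ge1$, let $s=1$, $S=E=z_j=0$ and $A=N$. Every bundle has its own row, and its window is the single cell in column $0$. Here $M=o(k)$. We give the colors disjoint sets of centers, where a color with $N'$ bundles receives $M+\lfloor(k-\chi M)N'/N\rfloor$ centers. Let $K_u$ be the set for the color of $u$.
\end{compactitem}
In both cases $|K_u|s\ge M$. So we can give the values of $u$ distinct \emph{codes} $(i,x)\in K_u\times\{0,\dots,s-1\}$.

\medskip\noindent\emph{Queries.}
All targets are zero. For each bundle $u$ there is a query whose options are the codes of $u$, with $L=\{(g_u,a_u)\}$ and $F=\emptyset$. Next consider a clause whose variables lie in the bundles $u_1,\dots,u_p$, where $p\le q$. For each combination of values of these bundles that violates the clause, with codes $(i_j,x_j)$, there is a query with
\[ \mathcal O=\{(i_j,z_j):j\in[p]\},\qquad L=\emptyset,\qquad F=\{(g_{u_j}+x_j-z_j,\ a_{u_j}):j\in[p]\}. \]
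There are $\poly(\nu)$ queries in total.

Suppose that a configuration $t$-satisfies all queries. By the query of $u$, we can choose a value of $u$ whose code $(i,x)$ satisfies $(g_u+x,a_u)\in D_i$. If the chosen values violated a clause, then in the corresponding query $F+z_j$ would meet $D_{i_j}$ for every $j$. So the formula is satisfiable.

Conversely, take a satisfying assignment. Let $y_i=0$, and put $(g_u+x,a_u)$ into $D_i$ when $(i,x)$ is the code of the value of $u$. This satisfies the queries of the bundles. In the query of a violating combination, some bundle $u_j$ has a different value, and we use the option $(i_j,z_j)$. The $j$th cell of $F+z_j$ is $(g_{u_j}+x_j,a_{u_j})$, which is not in $D_{i_j}$. For $j'\ne j$, the $j'$th cell lies in the window of $u_{j'}$. If $\theta<1$, its column is outside $[g_{u_{j'}},g_{u_{j'}}+s)$. If $\theta\ge1$, then $i_j\notin K_{u_{j'}}$, because the two bundles have different colors. In neither case does the cell belong to $D_{i_j}$. So all queries are $1$-satisfied.

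\medskip\noindent\emph{Balancing.}
It remains to make all sets $D_i$ small. Split the bundles of each color into groups of at most $\sqrt\ell$ bundles, with $O(N/\sqrt\ell+1)$ groups in total. For each group choose a cyclic rotation of its set $K_u$, and apply it to the first component of all codes in the group. We build one instance for every choice of rotations. Since $\log k=O(b)$, there are $2^{o(\nu)}$ choices.

Fix a satisfying assignment and choose the rotations uniformly and independently. Then $|D_i|$ is a sum of independent variables with values in $[0,\sqrt\ell\,]$. Its mean is at most $(1+o(1))N/k\le(1-\xi+o(1))\ell/2$. By the Chernoff bound, it exceeds $(1-\xi/2)\ell/2$ with probability $e^{-\Omega(\sqrt\ell)}=o(1/k)$. So for some choice of rotations, the centers of Lemma~\ref{lem:geo}(i) have at most $(1-\xi/2)\ell+o(\ell)\le\ell$ vertices.

\medskip
Thus, if the formula is satisfiable, then one of the instances has $\opt_\infty\le1$. Otherwise all of them have $\opt_\infty\ge3/2$. The cost of a $(1+\eps)$-approximate solution tells the two cases apart. Each instance has size $\poly(\nu)$, and $B^{k\ell}=2^{(1+o(1))\nu/(1-\xi)}$. The total running time is $2^{(\zeta+o(1))\nu}$ with
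\[ \zeta=\xi+\frac{1-4\xi}{1-\xi}\le1-2\xi=1-\gamma/2 . \]
This does not depend on $q$, contrary to SETH.
\end{proof}

For the dependence on $\eps$ we store values in the offsets. A query will contain several tests and one shift per test. Under the shift of one test, all other tests must land on columns where they succeed automatically. The next lemma provides a sparse set of such columns.

\begin{lemma}\label{lem:pattern}
For all $\xi\in(0,1)$ and $p\ge2$ there are a prime $\Pi$ and disjoint sets $Z_-,Z_+\subseteq\ZZ_\Pi$ with $|Z_-\cup Z_+|\le\xi\Pi$ and the following property. For all $g_1,\dots,g_p\in\ZZ_\Pi$ and all signs $e_1,\dots,e_p$, there are $x_1,\dots,x_p\in\ZZ_\Pi$ such that $g_j-x_j+x_{j'}\in Z_{e_j}$ whenever $j\ne j'$.
\end{lemma}
\begin{proof}
Let $\Pi$ be a large prime. Put each residue independently into $Z_-$ with probability $\xi/4$, into $Z_+$ with probability $\xi/4$, and otherwise into neither. By Markov's inequality, the size bound holds with probability at least $1/2$.

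Fix the $g_j$ and $e_j$. For $z\in\ZZ_\Pi$ we try $x_j=2^jz$. The numbers $2^{j'}-2^j$ with $j\ne j'$ are distinct and non-zero modulo $\Pi$. So the $p(p-1)$ residues $g_j+(2^{j'}-2^j)z$ are distinct for all but $p^4$ values of $z$, and each $z$ shares a residue with at most $p^4$ other values. We can therefore pick $\Omega(\Pi)$ values of $z$ whose residues are all distinct. They succeed independently, each with probability $(\xi/4)^{p(p-1)}$. All of them fail with probability $e^{-\Omega(\Pi)}$. A union bound over the $(2\Pi)^p$ choices of the $g_j$ and $e_j$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:hardeps}
Assume SETH, and fix $k\ge1$, $\gamma>0$ and $C\ge0$. For every sufficiently large fixed $\ell$, no algorithm, given $P$ and $\eps$, computes a $(1+\eps)$-approximation to $(k,\ell)$-center in time $O(\eps^{-(1-\gamma)k\ell}(nm)^C)$.
\end{theorem}
\begin{proof}
Assume $\gamma<1$ and put $\xi=\gamma/4$. Choose $q$ such that $q$-SAT cannot be solved in time $O(2^{(1-\xi)\nu})$. Apply Lemma~\ref{lem:pattern} with $p=2q$, and let $S=\Pi$ and $A=0$. Let $E$ be as large as possible such that the centers of Lemma~\ref{lem:geo}(i), with empty sets $D_i$, have at most $\ell$ vertices. Then $2E\ge\ell-O(1)$, where the constant does not depend on $\ell$.

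A \emph{slot} is a triple of a center $i\in[k]$, a column $g\in\{S,\dots,E-S\}$ whose residue is not in $Z_-\cup Z_+$, and a type $\lo$ or $\hi$. For large $\ell$ there are $N\ge(1-2\xi)k\ell$ slots. Given a $q$-CNF formula on $\nu$ variables, we form $N$ bundles of $b=\lceil\nu/N\rceil$ variables, adding unused variables if necessary. We assign one bundle to each slot. Number the values of a bundle $1,\dots,M$, where $M=2^b$, and let $h(v)=v/(M+1)-1/2$.

For each clause, and each combination of values of its bundles that violates it, we create a query. For each of these bundles, with value $v$, we list up to two \emph{tests}. If $v>1$, there is a test with sign $-$ and target $h(v-1)-1$. If $v<M$, there is a test with sign $+$ and target $h(v+1)+1$. This gives at most $2q$ tests. Let test $j$ have sign $e_j$, and let its slot have center $i_j$ and column $g_j$. Take $x_j\in\{0,\dots,\Pi-1\}$ from Lemma~\ref{lem:pattern}. The options of the query are the pairs $(i_j,x_j)$. The target of test $j$ is placed in column $g_j-x_j$, at the type of its slot, and all other targets are zero. These columns are distinct. Indeed, $g_j-x_j=g_{j'}-x_{j'}$ with $j\neq j'$ would put the residue of $g_{j'}$ into $Z_{e_j}$.

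Suppose that the formula is satisfiable. Give each slot the offset $h(v)$, where $v$ is the value of its bundle in a satisfying assignment. In all centers, give the columns in $\{0,\dots,E\}$ with residue in $Z_-$ the offsets $-1/2$, and those with residue in $Z_+$ the offsets $1/2$. All other offsets are zero. An offset $y\in[-1/2,1/2]$ is within $1$ of $h(v-1)-1$ exactly if $y\le h(v-1)$. It is within $1$ of $h(v+1)+1$ exactly if $y\ge h(v+1)$. In each query some bundle differs from the violating combination, so some test $j$ is passed by its slot. Under the option $(i_j,x_j)$, test $j$ lands on this slot. Every other test $j'$ lands in a column in $\{0,\dots,E\}$ with residue in $Z_{e_{j'}}$, and is passed as well. Hence $\opt_\infty\le1$.

Conversely, let $\eps=1/(3(M+1))$, and suppose that a configuration $(1+\eps)$-satisfies all queries. Give each bundle a value $v$ for which $h(v)$ is nearest to the offset $y$ of its slot. If these values violated a clause, then the corresponding query would give a slot with $v>1$ and $y\le h(v-1)+\eps$, or with $v<M$ and $y\ge h(v+1)-\eps$. Both contradict the choice of $v$. By Lemma~\ref{lem:geo}(ii), a $(1+\eps)$-approximation therefore decides satisfiability.

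The instance has $n=O(\nu^qM^q)$ curves of constant complexity, and $M\le2^{\nu/N+1}$. The assumed algorithm would solve $q$-SAT in time $M^{(1-4\xi)k\ell+O(1)}\poly(\nu)$, where the constant in the exponent does not depend on $\ell$. This is at most $2^{(1-2\xi+O(1/\ell))\nu}\poly(\nu)$, which for large $\ell$ contradicts the choice of $q$.
\end{proof}

\end{document}
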